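# A short proof of the central limit theorem for mean-field jump-diffusions with a common factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Budhiraja, Kira and Saha proved a central limit theorem, with a Gaussian mixture as limit, for square-integrable path functionals of interacting jump-diffusions with a common factor. We give a short, self-contained proof of the full theorem. It rests on a first-order Taylor expansion in the driving noise and uses no multiple Wiener integrals or trace identities. It also gives more: the fluctuation equals a normalized sum of conditionally i.i.d. variables, up to an error that vanishes in probability.

## 1. Introduction

**Known results.** Central limit theorems for square-integrable path functionals of mean-field systems go back to Sznitman [2] and Shiga and Tanaka [3]. Budhiraja, Kira and Saha [1, Theorem 2.4] proved such a theorem for jump-diffusions with nonlinear interaction and a common factor that depends on the empirical measure. Budhiraja and Wu [4] applied the same method to multi-type diffusions.

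That method finds the limit law of the Girsanov density between the interacting and the conditionally independent systems. In [1] this requires:

- a second-order expansion of the log-density;
- the Dynkin–Mandelbaum theorem on symmetric statistics [5];
- a measurable family of multiple Wiener integrals;
- trace identities and formulas from [3] for exponential moments of double Wiener integrals.

Other methods give different theorems. Tanaka's pathwise method [6, 7, 8] needs regular test functions. The fluctuation-field method, developed with common noise in [9, 10, 11, 12], concerns smooth functions of the current state. To my knowledge, the original proof is the only one of the theorem of [1] in its full generality.

**What is new.** We prove that theorem without finding the limit law of the density. There are three steps.

1. The conditionally independent particles, driven by inputs $V^i$, solve the *interacting* equations driven by shifted inputs $\hat V^i$. Under a measure $Q$, the shifted inputs have the original law.
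2. For a smooth function $g$ of the inputs, Taylor's formula shows that the normalized sum of the $g(\hat V^i)$ is close to that of the $(g-Ag)(V^i)$. Here $A$ is the operator of [1].
3. An entropy bound transfers this statement to $Q$ and extends it to all square-integrable $g$.

Inverting $I-A$ then reduces the theorem to the classical central limit theorem. The argument also yields the expansion (7) below, which is stronger than the convergence in law proved in [1].

**Borrowed ideas.** The change of measure comes from [2, 3]. The auxiliary process $Y^N$ and its linearization come from [1]. Viewing the system as a function of i.i.d. inputs is Tanaka's idea [6]. The entropy estimate follows the method of [13, 14], which was applied to fluctuations in [11, 15]. Integration by parts through Girsanov's theorem is due to Bismut [16]. We use no result from these papers. Everything beyond textbook probability and stochastic calculus is proved below.

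## 2. Setting and theorem

Fix $T<\infty$. All functions are Borel. Constants $C$ do not depend on $N$, $t$, $h$ or particle indices.

### The model

We work on the canonical product space of independent inputs
$$V^0=(Y_0,B^0,n^0)\sim P_0,\qquad V^i=(X_0^i,B^i,n^i)\sim P_1\quad(i\ge1),$$
with probability $P$ and augmented natural filtration $(\mathcal F_t)$. Each input consists of an initial value, a Brownian motion and a Poisson random measure, all independent.

Here $Y_0$ and $B^0$ take values in $\mathbb R^m$, $X_0^i\in\mathbb R^d$, and $B^i=(W^i,\tilde W^i)$ with $W^i$ of dimension $d$. For $i\ge1$, $n^i$ has intensity $dt\,\gamma(dh)\,du$ on $[0,T]\times\mathbb R^d\times\mathbb R_+$, where $\gamma$ is finite. Its compensated version is $\tilde n^i$. The measure $n^0$ has intensity $dt\,\gamma^0(dh)\,du$, with $\gamma^0$ finite on $\mathbb R^m$. It enters only through the compound Poisson process
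$$\Gamma_t=\int_0^t\!\!\int h\,1_{\{u\le d_0(h)\}}\,n^0(ds,dh,du),$$
where $d_0$ is bounded.

In integrands, càdlàg processes are evaluated at their left limits. We choose versions that are predictable for the uncompleted filtration of the inputs on which they depend, so an input can be frozen or integrated out.

The particle system starts from $Z_0^{N,i}=X_0^i$ and $U_0^N=Y_0$. With $\nu^N_t=\frac1N\sum_{i\le N}\delta_{Z^{N,i}_t}$, it is
$$
\begin{aligned}
dZ^{N,i}&=b(Z^{N,i},U^N,\nu^N)\,dt+\sigma(Z^{N,i})\,dB^i+\int h\,1_{\{u\le\lambda(Z^{N,i},h,U^N,\nu^N)\}}\,n^i(dt,dh,du),\\
dU^N&=b_0(U^N,\nu^N)\,dt+\sigma_0(U^N,\nu^N)\,dB^0+d\Gamma .
\end{aligned}\tag{1}
$$
The limit system, in which $(Y,\mu)$ is adapted to $V^0$, is
$$
\begin{aligned}
dX^i&=b(X^i,Y,\mu)\,dt+\sigma(X^i)\,dB^i+\int h\,1_{\{u\le\lambda(X^i,h,Y,\mu)\}}\,n^i(dt,dh,du),\\
dY&=b_0(Y,\mu)\,dt+\sigma_0(Y,\mu)\,dB^0+d\Gamma,\qquad \mu_t=\operatorname{Law}(X^i_t\mid V^0).
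\end{aligned}\tag{2}
$$

### Hypotheses

Write $w=(x,h)$, and regard each of $b,\lambda,b_0,\sigma_0$ as a function of $(w,y,\nu)$.

**(H1)** The functions $b,\sigma,b_0,\sigma_0$ are bounded and Lipschitz, with the bounded-Lipschitz metric on measures. Also $\sigma(x)=[I_d,\tilde\sigma(x)]$ and $0<\varepsilon\le\lambda\le K$.

**(H2)** There is a finite set $\mathfrak F$ of bounded functions such that each $c\in\{b,\lambda,b_0,\sigma_0\}$ satisfies, for some bounded $c_y$ and $c_\nu$,
$$
\big|c(w,y',\nu')-c(w,y,\nu)-c_y(w,y,\nu)(y'-y)-\langle c_\nu(w,y,\nu,\cdot),\nu'-\nu\rangle\big|\le C\big(|y'-y|^2+\Delta^2\big),
$$
where
$$\Delta=\Delta(w,y,\nu;\nu')=\max_{f\in\mathfrak F}|\langle f(w,y,\nu,\cdot),\nu'-\nu\rangle| .$$

Conditions 2.1 and 2.3 of [1] imply (H1), and Conditions 6.2, 7.1 and 7.4 imply (H2). The rate $\lambda$ is called $d$ there.

We enlarge $\mathfrak F$ to contain the components of each $c_\nu$. Then
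$$|c(w,y',\nu')-c(w,y,\nu)|\le C(|y'-y|+\Delta).\tag{3}$$
This follows from (H2) when $|y'-y|+\Delta\le1$, and from boundedness otherwise.

Both systems have unique strong solutions; the appendix gives a proof for completeness. In particular, $X^i$ is the same function of $(V^0,V^i)$ for every $i$.

### The operator $A$

Put $\lambda^i_t(h)=\lambda(X^i_{t-},h,Y_{t-},\mu_{t-})$. A *direction* is a predictable pair $\theta=(\beta_t,\rho_t(h))\in\mathbb R^d\times\mathbb R$ with
$$\|\theta\|^2:=E\int_0^T|\theta_t|^2dt<\infty,\qquad |\theta_t|^2:=|\beta_t|^2+\int\rho_t^2\,d\gamma .$$
It represents a change of drift and of jump rate. Define the martingale
$$J^i_t(\theta)=\int_0^t\beta\cdot dW^i+\int_0^t\!\!\int\frac{\rho}{\lambda^i}\,1_{\{u\le\lambda^i\}}\,d\tilde n^i .$$
Its bracket satisfies $d\langle J^i(\theta)\rangle_t\le C|\theta_t|^2dt$.

The first-order effects of particle $j$ on a coefficient $c$ and on the factor are
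$$
\begin{aligned}
\partial^jc_t(w)&=c_y(w,Y_t,\mu_t)\,\eta^j_t+\langle c_\nu(w,Y_t,\mu_t,\cdot),\delta_{X^j_t}-\mu_t\rangle,\\
d\eta^j_t&=\partial^jb_{0,t}\,dt+\partial^j\sigma_{0,t}\,dB^0_t,\qquad\eta_0^j=0 .
\end{aligned}\tag{4}
$$
This is a linear equation for $\eta^j$ with bounded coefficients, so $E|\eta^j_t|^2\le C$. Hence the directions
$$k^{ij}_t=\big(\partial^jb_t(X^i_t),\ \partial^j\lambda_t(X^i_t,\cdot)\big)\tag{5}$$
satisfy $\|k^{ij}\|\le C$. They have the form $k^{ij}=k(V^0,V^i,V^j)$.

Let $\mathcal H$ be the space of measurable $f(v^0,v)$ for which the random variable
$$\|f\|_0:=\|f(V^0,\cdot)\|_{L^2(P_1)}$$
is a.s. finite. Write $J^1_T(k^{12})=a(V^0,V^1,V^2)$ and set
$$(Af)(v^0,v^2)=\int f(v^0,v^1)\,a(v^0,v^1,v^2)\,P_1(dv^1).\tag{6}$$
Since $a$ is square integrable, $A$ acts as a bounded operator on $L^2(P_1)$ for almost every $v^0$.

This is the operator $A_{\omega_0}=A^1_{\omega_0}+A^2_{\omega_0}$ of [1, §7.4]. Indeed, $\mathbf s_{0,t}$ there is the variation-of-constants formula for $\eta^j_t$, and $\mathbf f_t,\bar{\mathbf f}_t$ are the two integrands of $J^1(k^{12})$. That paper uses $(B^i,n^i,X^i)$ as coordinates. Given $V^0$, these generate the same σ-field as $V^i$, so the $L^2$ spaces agree.

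**Theorem.** *Assume (H1) and (H2). Let $\varphi:D([0,T];\mathbb R^d)\to\mathbb R$ be measurable, with $E[\varphi(X^1)^2\mid V^0]<\infty$ a.s. Put*
$$m_\varphi=E[\varphi(X^1)\mid V^0],\qquad \Phi(V^0,V^1)=\varphi(X^1)-m_\varphi .$$
*Then $G=(I-A)^{-1}\Phi\in\mathcal H$ is well defined, $\int G(V^0,\cdot)\,dP_1=0$, and*
$$\mathcal V_N:=\sqrt N\Big(\frac1N\sum_{i=1}^N\varphi(Z^{N,i})-m_\varphi\Big)=\frac1{\sqrt N}\sum_{i=1}^NG(V^0,V^i)+o_P(1).\tag{7}$$
*Consequently the law of $\mathcal V_N$ converges weakly to*
$$\int\mathcal N\big(0,\|G(v^0,\cdot)\|^2_{L^2(P_1)}\big)\,P_0(dv^0).$$

The last assertion is Theorem 2.4 of [1].

## 3. Inverting $I-A$

**Lemma 1.**

(a) *$\int k(V^0,V^1,v)\,P_1(dv)$ is the zero direction, and $\int(Af)(V^0,\cdot)\,dP_1=0$ for all $f\in\mathcal H$.*

(b) *$I-A$ is invertible on $\mathcal H$, with inverse $\sum_{l\ge0}A^l$.*

*Proof.* Integrate (4) over $V^j$. The terms containing $\delta_{X^j_t}-\mu_t$ vanish by the definition of $\mu_t$. So $E[\eta^j_t\mid V^0]$ solves a homogeneous linear equation started at $0$, and is therefore zero. This gives the first claim of (a).

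Now freeze $v^0$ and work in $L^2(P_1)$. By the stochastic Fubini theorem,
$$A^*f=J^1_T\Big(\int k(v^0,\cdot,v)f(v)\,P_1(dv)\Big).$$
In particular $A^*1=0$, which completes (a).

Let $\Pi_t$ be conditional expectation in $L^2(P_1)$ given the input up to time $t$. Since $k_s$ depends on $v$ only up to time $s$, we may replace $f$ by $\Pi_sf$ in the integrand at time $s$. The Itô isometry and Cauchy–Schwarz give
$$\|\Pi_tA^*f\|_{L^2}^2\le\int_0^t\kappa_s\|\Pi_sf\|_{L^2}^2\,ds,\qquad\kappa_s=C\,E\big[|k^{12}_s|^2\mid V^0=v^0\big].$$
For almost every $v^0$, $\kappa$ is integrable, and iteration gives $\|A^l\|^2\le(\int_0^T\kappa_s\,ds)^l/l!$. So the Neumann series converges absolutely. For $f\in\mathcal H$, the series $\sum_lA^lf$ converges almost everywhere, so its sum is jointly measurable. ∎

## 4. Shifting the inputs

Fix $N\ge2$. Call a direction $\theta=(\beta,\rho)$ *admissible* for particle $i$ if $\beta$ is bounded, $|\rho|\le K$ and $\lambda^i+\rho\ge\varepsilon/2$. The shifted input $V^i[\theta]$ consists of $X^i_0$, the process $B^i-\int_0^\cdot(\beta_s,0)\,ds$, and the measure obtained from $n^i$ by moving each atom $(t,h,u)$ according to
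$$u\longmapsto u+\rho_t(h)\Big(1\wedge\frac{u}{\lambda^i_t(h)}\Big).\tag{8}$$
This map is an increasing bijection of $\mathbb R_+$. It takes $[0,\lambda^i]$ onto $[0,\lambda^i+\rho]$.

**Lemma 2.** *Let $\theta^1,\dots,\theta^N$ be admissible. Let $L$ be the stochastic exponential of $\sum_iJ^i(\theta^i)$, and let $dQ=L_T\,dP$. Under $Q$, the inputs $(V^0,V^1[\theta^1],\dots,V^N[\theta^N])$ have law $P_0\otimes P_1^{\otimes N}$, and their noises are $(\mathcal F_t)$-Brownian motions and Poisson measures. Moreover,*
$$H_t:=E_Q\log L_t\le C\sum_{i=1}^NE_Q\int_0^t|\theta^i_s|^2ds.\tag{9}$$

*Proof.* The martingale $\sum_iJ^i(\theta^i)$ has jumps greater than $-1$, and its bracket grows at a bounded rate. So $L$ is a positive square-integrable martingale.

By Girsanov's theorem [17, Theorems III.3.11 and III.3.17], under $Q$ the processes $B^0$ and $B^i-\int(\beta^i,0)\,ds$ form a Brownian motion. The compensator of $n^0$ is unchanged, and that of $n^i$ becomes
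$$\big(1+1_{\{u\le\lambda^i\}}\rho^i/\lambda^i\big)\,dt\,\gamma(dh)\,du .$$
This density is the derivative of the map (8). Hence the shifted measure has compensator $dt\,\gamma(dh)\,du$.

Point processes with deterministic time-continuous compensators and no common jump times are Poisson. They are independent of each other, of any Brownian motion in the same filtration, and of $\mathcal F_0$ [18, Theorem II.6.3]. Since $Q=P$ on $\mathcal F_0$, the first claim follows.

Finally,
$$H_t=\sum_iE_Q\int_0^t\Big(\tfrac12|\beta^i|^2+\int\big[(\lambda^i+\rho^i)\log(1+\rho^i/\lambda^i)-\rho^i\big]d\gamma\Big)ds .$$
Since $\log(1+x)\le x$, the square bracket is at most $(\rho^i)^2/\varepsilon$. ∎

Call $g$ *elementary* if, for $v=(x_0,B,n)$,
$$g(v^0,v)=\chi(v^0,x_0)\,\tau(\Lambda(v)),\qquad\Lambda(v)=\int_0^T\xi_t\cdot dB_t+\int\psi\,dn .$$
Here $\chi$ is bounded, $\tau\in\{\cos,\sin\}$, $\xi$ is a deterministic step function, and $\psi(t,h,u)$ is $C^2$ with compact support. Finite sums of elementary functions form an algebra that contains the constants and generates the σ-field. By the monotone class theorem, they are dense in $L^2(P_0\otimes P_1)$.

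For elementary $g$ and any direction $\theta$, define the following quantity, which is linear in $\theta$:
$$D^i_\theta g=\chi(V^0,X_0^i)\,\tau'(\Lambda(V^i))\Big[\int_0^T\xi\cdot(\beta,0)\,dt-\int\partial_u\psi\;\rho\,\Big(1\wedge\frac u{\lambda^i}\Big)dn^i\Big].\tag{10}$$

**Lemma 3.** *Let $g$ be elementary and $\theta$ a direction. Then, with $C$ depending on $g$:*

(a) *$E|D^i_\theta g|^2\le C\|\theta\|^2$.*

(b) *If $\theta$ is admissible, $E\big|g(V^0,V^i[\theta])-g(V^0,V^i)+D^i_\theta g\big|\le C\|\theta\|^2$.*

(c) *$E[D^1_\theta g\mid V^0,V^2]=E[g(V^0,V^1)J^1_T(\theta)\mid V^0,V^2]$.*

*Proof.* Choose $M$ with $\psi=0$ for $u\ge M$, and put
$$R=\int_0^T|\beta|\,dt+\int|\rho|\,1_{\{u\le M+K\}}\,dn^i .$$
Compensating $n^i$ and using Cauchy–Schwarz gives $ER^2\le C\|\theta\|^2$. Since $|D^i_\theta g|\le CR$, (a) follows.

An admissible shift moves each atom by at most $|\rho|\le K$, so atoms with $u>M+K$ do not affect $\Lambda$. Thus $\Lambda(V^i)-\Lambda(V^i[\theta])$ is at most $CR$ in absolute value. By Taylor's formula for $\psi$, it differs from the square bracket in (10) by at most
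$$C\int\rho^2\,1_{\{u\le M+K\}}\,dn^i\le CR^2 .$$
Taylor's formula for $\tau$ now gives (b).

Both sides of (c) are continuous in $\theta$, so we may assume that $\beta$ and $\rho$ are bounded. For small $s$, apply Lemma 2 to $(s\theta,0,\dots,0)$ and call the density $L^s$. For every bounded $\zeta=\zeta(V^0,V^2)$,
$$E\big[\zeta\,g(V^0,V^1[s\theta])\,L^s_T\big]=E\big[\zeta\,g(V^0,V^1)\big].$$
We have $L^s=1+s\int L^s_-\,dJ^1(\theta)$. Gronwall's lemma gives $E(L^s_t-1)^2=O(s^2)$, and hence $(L^s_T-1)/s\to J^1_T(\theta)$ in $L^2$. Differentiating the last display at $s=0$, using (b) and the boundedness of $g$, gives (c). ∎

## 5. The shift that creates the interaction

Let $\mu^N_t=\frac1N\sum_{i\le N}\delta_{X^i_t}$, and let $Y^N$ solve
$$dY^N=b_0(Y^N,\mu^N)\,dt+\sigma_0(Y^N,\mu^N)\,dB^0+d\Gamma,\qquad Y^N_0=Y_0 .$$
From now on we use the admissible directions
$$\theta^i=\big(b(X^i,Y^N,\mu^N)-b(X^i,Y,\mu),\ \ \lambda(X^i,\cdot,Y^N,\mu^N)-\lambda^i\big).$$
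Write $\hat V^i=V^i[\theta^i]$, and let $Q=Q_N$ and $H_t$ be as in Lemma 2.

We have $\sigma(x)(\beta,0)=\beta$, and (8) takes $[0,\lambda^i]$ onto $[0,\lambda(X^i,h,Y^N,\mu^N)]$. Therefore $(X^1,\dots,X^N,Y^N)$ solves the interacting system (1) with inputs $(V^0,\hat V^1,\dots,\hat V^N)$. By Lemma 2 and strong uniqueness,
$$\operatorname{Law}_Q\big(V^0,(\hat V^i,X^i)_{i\le N}\big)=\operatorname{Law}_P\big(V^0,(V^i,Z^{N,i})_{i\le N}\big).\tag{11}$$

**Lemma 4.**

(a) *$\|\theta^i\|^2\le C/N$.*

(b) *$Q_N(F)\le C/\log(1/P(F))$ for every event $F$ with $0<P(F)<1$.*

(c) *$\big\|\theta^i-\frac1N\sum_{j\le N}k^{ij}\big\|\le C/N$.*

*Proof.* For bounded $\mathcal F_t$-measurable $\zeta$, Jensen's inequality applied to $E_Q[e^\zeta/L_t]$ gives
$$E_Q\zeta\le H_t+\log Ee^\zeta.\tag{12}$$

Put $\Delta^i_t(h)=\Delta(X^i_t,h,Y_t,\mu_t;\mu^N_t)$. Condition on $(V^0,V^i)$ and fix $f\in\mathfrak F$. Then $N\langle f(X^i_t,h,Y_t,\mu_t,\cdot),\mu^N_t-\mu_t\rangle$ is one bounded term plus a sum of $N-1$ independent, bounded, centered terms. Hoeffding's inequality gives $E\exp(N\Delta^i_t(h)^2/C)\le C$. Together with (12), this yields
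$$E\,\Delta^i_t(h)^p\le CN^{-p/2}\quad(p=2,4),\qquad E_Q\,\Delta^i_t(h)^2\le C(1+H_t)/N.\tag{13}$$

The jumps $\Gamma$ cancel in $Y^N-Y$, and $B^0$ is a Brownian motion under both $P$ and $Q$. Let $E_*$ be either expectation. By (3), the Burkholder–Davis–Gundy inequality and Gronwall's lemma,
$$E_*|Y^N_t-Y_t|^p\le C\int_0^tE_*\,\Delta^1_s(0)^p\,ds\qquad(p=2,4).\tag{14}$$
By (3) again, for almost every $t$,
$$|\theta^i_t|^2\le C\Big(|Y^N_t-Y_t|^2+\Delta^i_t(0)^2+\int\Delta^i_t(h)^2\,\gamma(dh)\Big).\tag{15}$$

Under $P$, (13)–(15) give (a).

Under $Q$, they give $E_Q|\theta^i_t|^2\le C(1+H_t)/N$, because the relative entropy $H_t$ is nondecreasing in $t$. By (9), $H_t$ is finite and
$$H_t\le C\int_0^t(1+H_s)\,ds .$$
Hence $H_T\le C$. Taking $\zeta=1_F\log(1/P(F))$ in (12) gives (b).

For (c), put $r=Y^N-Y-\frac1N\sum_j\eta^j$. For each coefficient $c$, (H2) at $w=(X^i_t,h)$ gives
$$\Big|c(w,Y^N_t,\mu^N_t)-c(w,Y_t,\mu_t)-\frac1N\sum_j\partial^jc_t(w)\Big|\le C\big(|r_t|+|Y^N_t-Y_t|^2+\Delta^i_t(h)^2\big).\tag{16}$$
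By (13) and (14), the last two terms have second moments at most $CN^{-2}$. For $c=b_0$ and $c=\sigma_0$, the expressions on the left are the coefficients of $dr$. Gronwall's lemma therefore gives $E|r_t|^2\le CN^{-2}$. Now (16) for $c=b$ and $c=\lambda$ gives (c). ∎

## 6. Proof of the theorem

For $f\in\mathcal H$, put
$$S_N(f)=\frac1{\sqrt N}\sum_{i=1}^N\Big(f(V^0,V^i)-\int f(V^0,\cdot)\,dP_1\Big).$$
Define $\hat S_N(f)$ in the same way, with $\hat V^i$ in place of $V^i$. We show that for every $g\in\mathcal H$,
$$\hat S_N(g)-S_N(g-Ag)\longrightarrow0\quad\text{in }Q_N\text{-probability}.\tag{17}$$

**Step 1: elementary $g$.** In this step, $O(\cdot)$ refers to the $L^1(P)$ norm. We have
$$
\begin{aligned}
S_N(g)-\hat S_N(g)&=N^{-1/2}\sum_iD^i_{\theta^i}g+O(N^{-1/2})\\
&=N^{-3/2}\sum_{i,j}D^i_{k^{ij}}g+O(N^{-1/2}).
\end{aligned}
$$
The first line uses Lemmas 3(b) and 4(a). The second uses Lemmas 3(a) and 4(c).

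Put $q^{ij}=D^i_{k^{ij}}g-(Ag)(V^0,V^j)$. This is a function of $(V^0,V^i,V^j)$, and $E(q^{ij})^2\le C$. For $i\ne j$:

- $E[q^{ij}\mid V^0,V^j]=0$, by Lemma 3(c) and the definition (6) of $A$;
- $E[q^{ij}\mid V^0,V^i]=0$, by Lemma 1(a) and Fubini's theorem in (10).

So off-diagonal terms with different index sets $\{i,j\}$ are orthogonal. The diagonal sum has $L^2$ norm at most $CN$. Hence $E(\sum_{i,j}q^{ij})^2\le CN^2$. Since $Ag$ is centered,
$$S_N(g)-\hat S_N(g)=S_N(Ag)+O(N^{-1/2}).$$
Lemma 4(b) gives (17) for elementary $g$, and hence for finite sums of elementary functions.

**Step 2: general $g\in\mathcal H$.** The function $g\,1_{\{\|g\|_0\le l\}}$ lies in $L^2(P_0\otimes P_1)$. Choose a finite sum $g_l$ of elementary functions within distance $1/l$ of it, and put $f_l=g-g_l$. Then $\|f_l\|_0\to0$ in probability. Since $A$ is bounded for almost every $v^0$, also $\|f_l-Af_l\|_0\to0$ in probability.

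For $f\in\mathcal H$ and $\delta>0$, Lemma 2 and the conditional Chebyshev inequality give
$$Q_N(|\hat S_N(f)|>\delta)=P(|S_N(f)|>\delta)\le E\big[1\wedge\delta^{-2}\|f\|_0^2\big].$$
Thus, as $l\to\infty$, $\hat S_N(f_l)\to0$ in $Q_N$-probability, uniformly in $N$. Likewise $S_N(f_l-Af_l)\to0$ in $P$-probability uniformly in $N$, and Lemma 4(b) gives the same under $Q_N$. Since (17) holds for each $g_l$, it holds for $g=g_l+f_l$.

**Step 3: conclusion.** By Lemma 1, $G=(I-A)^{-1}\Phi$ belongs to $\mathcal H$, and $G=\Phi+AG$ is centered. By (17), $S_N(\Phi)-\hat S_N(G)\to0$ in $Q_N$-probability. By (11), the $Q_N$-law of this difference is the $P$-law of $\mathcal V_N-S_N(G)$. This proves (7).

Given $V^0$, the variables $G(V^0,V^i)$ are i.i.d. and centered, with variance $\|G\|_0^2$. The classical central limit theorem, dominated convergence and (7) give, for every $s\in\mathbb R$,
$$E\big[e^{\mathrm is\mathcal V_N}\mid V^0\big]\longrightarrow e^{-s^2\|G\|_0^2/2}\quad\text{in }L^1(P).$$
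Taking expectations completes the proof. ∎

## Appendix. Existence and uniqueness for (1) and (2)

In (1), jumps occur only at jumps of $\Gamma$ and at atoms of $n^1,\dots,n^N$ with $u\le K$. There are finitely many such times. Between them, (1) is an Itô equation with bounded Lipschitz coefficients. So (1) has a pathwise unique strong solution, and the same holds for the equation of $Y^N$.

The same argument solves (2) when $\mu$ is replaced by a given probability-valued process $\nu$ that is predictable for $V^0$. Call the solution with $i=1$ $(X^\nu,Y^\nu)$, and put $\mathcal T(\nu)_t=\operatorname{Law}(X^\nu_{t-}\mid V^0)$. This process is again predictable for $V^0$.

By (3), the coefficients are Lipschitz in $(y,\nu)$ for the total variation norm, uniformly in $w$. Hence
$$E|Y^\nu_t-Y^{\nu'}_t|^2\le C\int_0^tE\|\nu_s-\nu'_s\|_{TV}^2\,ds .$$

Lemma 2 used only that $\lambda^i$ is predictable with values in $[\varepsilon,K]$. Apply it to the first input alone, with the jump rate of $X^\nu$ and the direction
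$$\theta=(b,\lambda)(X^\nu,\cdot,Y^{\nu'},\nu')-(b,\lambda)(X^\nu,\cdot,Y^\nu,\nu).$$
As in (11), the $Q$-law of $(V^0,X^\nu)$ is the $P$-law of $(V^0,X^{\nu'})$. In particular, $V^0$ has the same law under both measures. Pinsker's inequality, applied conditionally on $V^0$ up to time $t$, and (9) give
$$E\|\mathcal T(\nu)_t-\mathcal T(\nu')_t\|_{TV}^2\le2H_t\le C\int_0^tE\|\nu_s-\nu'_s\|_{TV}^2\,ds .$$
Picard iteration yields a fixed point $\nu$, unique up to $dt\otimes P$-null sets. Then $\mu_t=\operatorname{Law}(X^\nu_t\mid V^0)$ gives the unique solution of (2).

By the conditional law of large numbers, $\mu_t=\lim_N\frac1N\sum_{i\le N}\delta_{X^i_t}$ a.s. This is the form in which [1] writes the limit system.
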